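\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\N{\mathbf{N}}
\def\E{\mathbf{E}\,}
\def\Rea{\mathrm{Re}\,}
\def\Ima{\mathrm{Im}\,}
\def\eps{\varepsilon}
\newcommand{\head}[1]{\par\vspace{.1in}\noindent{\bf #1}}
\newcommand{\step}[1]{\par\vspace{.1in}{\em #1}}
\newcommand{\done}{\hfill$\Box$\par\vspace{.1in}}
\title{The theorem of Marcinkiewicz for sparse sets of cumulants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a distribution with finite moments is normal if its
cumulants of orders $2[j^c]$ vanish for all large $j$, where $1<c<3/2$.
For distributions with entire characteristic function this holds for
$1<c<2$ and fails for $c>2$. We also find all periodic sets of orders
which have the same property.
\end{abstract}

All random variables below are real and have finite moments of all orders.
The {\em cumulants} $\kappa_n$ of $X$ are defined by the identity of
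formal series
$$\sum_{n=1}^\infty\kappa_n\frac{z^n}{n!}
=\log\sum_{n=0}^\infty\E X^n\,\frac{z^n}{n!}.$$
Constants are counted among normal variables. We put
$\N=\{1,2,\ldots\}$,
$$\Lambda(X)=\{n\in2\N:\kappa_n\neq0\},\qquad
{\cal E}(X)=\{t\geq0:\E e^{t|X|}<\infty\},$$
and denote by $\rho(X)$ the radius of convergence of
$\sum_{n\in2\N}\kappa_nz^n/n!$.

\head{Theorem A} (Marcinkiewicz \cite{M}). {\em If $\kappa_n=0$ for all
large $n$, then $X$ is normal.}
\vspace{.1in}

Which cumulants really have to vanish? Those of odd order play no role.
Indeed, if $X'$ is an independent copy of $X$, then the odd cumulants of
$X-X'$ are zero and the even ones are $2\kappa_n$. By Cram\'er's theorem
\cite{LO}, $X-X'$ is normal only when $X$ is. So we call $Z\subset2\N$
a {\em Marcinkiewicz set} if every $X$ with $\kappa_n=0$ for all large
$n\in Z$ is normal.

Most extensions of Theorem A restrict the growth and the zeros of an entire
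characteristic function, see \cite{LO,EF}. Chen, De and Servedio \cite{CDS}
asked how far apart the non-zero cumulants can be, and gave an estimate
for bounded $X$. The closest earlier work is that of Fryntov \cite{Fr},
who characterized the normal law by gaps in the sequence of cumulants.
We were unable to consult its text, and it may overlap with our results,
in particular with the assertion about upper density in Theorem~3.
We know of no earlier example of a Marcinkiewicz set of density zero.
It turns out that such sets exist:

\head{Theorem 1.} {\em Let $Z_c=\{2[j^c]:j\in\N\}$, where $[\,\cdot\,]$ is
the integer part.

\noindent
a) If $1<c<3/2$, then $Z_c$ is a Marcinkiewicz set.

\noindent
b) If $1<c<2$, the set ${\cal E}(X)$ is closed, and $\kappa_n=0$ for all
large $n\in Z_c$, then $X$ is normal.

\noindent
c) If $c>2$, then there is a non-normal $X$ with
${\cal E}(X)=[0,\infty)$ and $\kappa_n=0$ for all large $n\in Z_c$.}
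\vspace{.1in}

Part b) covers the variables with entire characteristic function, and also
those with no exponential moment. For the first class the critical exponent
is therefore exactly $2$. We do not know whether $Z_c$ is a Marcinkiewicz
set for $3/2\leq c\leq2$. The exponent $2$ is explained by the next result.

\head{Theorem 2.} {\em a) If $X$ is not normal and $\rho(X)$ is $0$ or
$\infty$, then for infinitely many $N$ the set $\Lambda(X)$ contains all
even integers of the interval $[N,N+\frac1{20}\sqrt{N/\log N}]$.

\noindent
b) There is an absolute constant $A$ with the following property. If the
even integers $n_1<n_2<\ldots$ satisfy $\sqrt{n_{i+1}}-\sqrt{n_i}\geq A$
for large $i$, then there is a symmetric non-normal $X$ with
$\rho(X)=\infty$ and $\kappa_{n_i}=0$ for all large $i$.}
\vspace{.1in}

There are also arithmetic obstructions. Consider the sets
\begin{equation}\label{sets}
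q\N\quad(q=2,4,\ldots)\qquad\mbox{and}\qquad
2\N\setminus q\N\quad(q=4,6,\ldots).
\end{equation}
We say that $\Lambda$ {\em fills} such a set $P$ if
$\#(\Lambda\cap P\cap I)/\#(P\cap I)\to1$ along some sequence of intervals
$I\subset(0,\infty)$ whose lengths tend to infinity.

\head{Theorem 3.} {\em a) If $X$ is not normal, then $\Lambda(X)$ has
positive upper density and fills one of the sets $(\ref{sets})$.

\noindent
b) For each set $P$ in $(\ref{sets})$ there is an $X$ with
$\Lambda(X)=P\cup\{2\}$.}

\head{Corollary 1.} {\em Let $p$ be even, and let $Z\subset2\N$ be a union
of residue classes modulo $p$. Then $Z$ is a Marcinkiewicz set if and only
if $p\in Z$ and the greatest common divisor of $Z$ is $2$.}
\vspace{.1in}

A non-empty intersection of two periodic sets is periodic. So by Theorem~3,
$Z$ is a Marcinkiewicz set exactly when it meets all the sets (\ref{sets}),
and this is the stated condition. For example, the integers congruent to
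$0$ or $2$ modulo $100$ form a Marcinkiewicz set, while $4\N$ does not.

\step{Proof of Theorems 1--3.} We begin with the direct statements and
leave the examples to the end. Passing to $X-X'$ does not change
$\Lambda$, ${\cal E}$ or $\rho$. So let $X$ be symmetric and not normal.
The letters $n$ and $N$ will denote positive even integers, and $C$ will
denote various constants. Put
$$M(z)=1+\sum\mu_nz^n,\quad\mu_n=\frac{\E X^n}{n!}>0,\qquad
K(z)=\log M(z)=\sum k_nz^n,$$
so that $k_n=\kappa_n/n!$. The radius of convergence $R$ of $M$ is at least
$\rho$, and $R=0$ if $\rho=0$. When $R>0$, the function $M(z)=\E\cosh zX$
is analytic for $|\Rea z|<R$, has no zeros in $|z|<\rho$, increases on
$[0,R)$, and satisfies
\begin{equation}\label{ridge}
|M(z)|\leq M(\Rea z).
\end{equation}

We interpolate Taylor coefficients by an entire function, and count its real
zeros near a point where it is not small. This technique comes from the
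theory of Fabry's theorem, see \cite{Bi,E}. For $0<\delta\leq1$ let
$$D_\delta=\{z:|\Rea z|\leq1,\ |z|\leq1+\delta\}.$$

\head{Lemma 1.} {\em Let $f(z)=f_0+\sum f_nz^n$ be even, continuous on
$D_\delta$ and analytic in its interior, and let $|f|\leq1$. Then there is
an entire function $F$ such that
$$|f_n-F(n)|\leq(1+\delta)^{-n},\qquad
|F(\sigma+i\tau)|\leq2e^{\tau^2/(2\sigma)}\quad(\sigma>0).$$}

{\em Proof.} Write Cauchy's formula for $f_n$ on $\partial D_\delta$. The
arcs contribute at most $(1+\delta)^{-n}$. The two vertical sides give equal
contributions, whose sum is the value at $s=n$ of
$$F(s)=\frac1{\pi i}\int f(z)z^{-s-1}dz,$$
the integral being taken over the right side. On this side
$z=e^{i\theta}/\cos\theta$, so
$|z^{-s}|\leq\exp(-\sigma\theta^2/2+\tau\theta)\leq e^{\tau^2/(2\sigma)}$.
\done

\head{Lemma 2.} {\em Let $f$ be as in Lemma~1 with $\delta=1$. Suppose that
$N$ exceeds an absolute constant, that $B,H\in[1,N/10]$, and that
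$|f_N|\geq e^{-B}$. Then the number $J$ of even $n\in[N-H,N+H]$ with
$|f_n|\leq e^{-N/2}$ is at most $13H^2/N+4B$.}
\vspace{.1in}

{\em Proof.} Assume that $J\geq1$. Let $n_1<\ldots<n_J$ be these integers,
$\ell_j$ their Lagrange basis polynomials, and $P(s)=\prod(s-n_j)$. Then
$$F(N)=\sum_jF(n_j)\ell_j(N)+\frac1{2\pi i}\int_{|s-N|=3H}
\frac{P(N)}{P(s)}\,\frac{F(s)\,ds}{s-N}.$$
We have $|F(n_j)|\leq2e^{-N/2}$ and
$$\sum_j|\ell_j(N)|\leq\sum_j\frac{(H/2)^{J-1}}{(j-1)!\,(J-j)!}
=\frac{H^{J-1}}{(J-1)!}\leq e^{N/10}.$$
On the circle, $|P(N)/P(s)|\leq2^{-J}$ and $|F(s)|\leq2e^{9H^2/N}$. As
$|F(N)|\geq e^{-B}-2^{-N}$, we get $e^{-B}/2\leq2^{1-J}e^{9H^2/N}$, and the
bound for $J$ follows.
\done

{\em The case $\rho=\infty$.} By Theorem A, the entire function $K$ is not
a polynomial. For $r>0$ let $N$ maximize $n^2|k_n|r^n$, and put
$b=|k_N|r^N$. Then $N\to\infty$ as $r\to\infty$, and
$K(r)\leq N^2b\sum n^{-2}\leq N^2b$. By (\ref{ridge}),
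$\Rea K(rz)\leq N^2b$ in the strip $|\Rea z|<1$. We map this strip onto the
unit disc by $\tan(\pi z/4)$ and apply the Borel--Carath\'eodory inequality.
It shows that, for a suitable absolute constant $C$, the function
$$f(z)=\frac{K((1-1/N)rz)}{CN^3b}$$
satisfies $|f|\leq1$ on $D_1$. Moreover, $|f_N|\geq N^{-4}$ for large $N$.

Apply Lemma~2 with $B=4\log N$. For $H=\sqrt{N\log N}$ we find that at most
$29\log N$ even integers of $[N-H,N+H]$ lie outside $\Lambda$. So an
interval of length $\frac1{15}\sqrt{N/\log N}$ is free of them, which gives
Theorem~2a). For $H=N/26$ we find that at most $N/52+o(N)$ of the
$N/26+O(1)$ even integers in $[N-H,N+H]$ lie outside $\Lambda$. Hence
$\Lambda$ has positive upper density.

\step{The case $\rho=0$.} Here we compare $k_n$ with $\mu_n$. For regularly
behaved coefficients such comparisons are well known \cite{Be,CNW}. We use
log-convexity of moments in place of regularity.

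Put $p_n=n^2\mu_n$. The ratio $\E X^{n+2}/\E X^n$ is non-decreasing, hence
so is $n^3p_{n+2}/p_n$. Therefore
\begin{equation}\label{conv}
\log p_{n+2}-2\log p_n+\log p_{n-2}\geq-6/(n-2),\qquad n\geq4.
\end{equation}
If $p_Nr^N\geq p_{N-2}r^{N-2}$ for some $r>0$, then two summations give
$p_{N+2i}r^{2i}\geq p_Ne^{-3i(i+1)/(N-2)}$. For large $N$ this implies
\begin{equation}\label{third}
p_nr^n\geq\tfrac13p_Nr^N,\qquad N\leq n\leq N+\sqrt N.
\end{equation}
Given $S>0$, put $r_n=(S/p_n)^{1/n}$ and $s_n=\min\{r_2,r_4,\ldots,r_n\}$.
We call $N$ a {\em record} if $r_N=s_N$. If $N$ is a large record and
$N\leq n\leq N+\sqrt N$, then
\begin{equation}\label{rec}
p_js_n^j\leq S\quad(j=2,4,\ldots,n),\qquad p_ns_n^n\geq S/3.
\end{equation}
The first inequality holds for every $n$ by definition. The second one is
(\ref{third}), applied to the last record not exceeding $n$. Up to this
point we have not used that $\rho=0$.

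\head{Lemma 3.} {\em Let $a=\sum a_jz^j$ and $b=\sum b_jz^j$ be even formal
series without constant terms. Suppose that
$|a_j|,|b_j|\leq1/(10j^2)$ and $|a_j-b_j|\leq\eta/(10j^2)$ for $j\leq n$.
Then the $n$-th coefficients of
$$\log(1+a)-a\qquad\mbox{and}\qquad\log(1+a)-\log(1+b)$$
have moduli at most $1/(80n^2)$ and $\eta$, respectively.}
\vspace{.1in}

{\em Proof.} The sum of $i^{-2}j^{-2}$ over positive even $i,j$ with
$i+j=n$ is at most $4n^{-2}\pi^2/24<2n^{-2}$. By induction, the $n$-th
coefficient of $a^m$ has modulus at most $2^{m-1}10^{-m}n^{-2}$. For
$a^m-b^m$ the same bound holds with an extra factor $m\eta$. It remains to
sum the logarithmic series.
\done

Take $S=1/10$. Since $R=0$, we have $s_n\to0$, so there are infinitely many
records. By (\ref{rec}) and Lemma~3 with $a_j=\mu_js_n^j$, we have $k_n>0$
for $N\leq n\leq N+\sqrt N$ whenever $N$ is a large record. This proves
Theorem~2a). At a record we also get $k_Nr_N^N\geq1/(20N^2)$.

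Suppose now that $\Lambda$ has density zero. Put
$e_n=n(n-2)\log(r_{n-2}/r_n)$. Then $e_{n+2}-e_n$ equals $n$ times the left
side of (\ref{conv}), so it is at least $-12$. Thus if $N$ is a record and
$e_N\geq12i$, then $N+2,\ldots,N+2i$ are records as well. Large records
belong to $\Lambda$, so $e_N=o(N)$ along the records. It follows that
$\log(s_{n-2}/s_n)=o(1/n)$ for all $n$, and so $s_{100N}/s_N\to1$.

Let $N$ be a large record and $r=s_{100N}$. Let $Y=rX$ if $|rX|\leq8N$, and
$Y=0$ otherwise. Put $a_n=\mu_nr^n$ and $b_n=\E Y^n/n!$. Then
$b_n\leq1/(10n^2)$ for all $n$. Indeed, $b_n\leq a_n\leq1/(10n^2)$ for
$n\leq100N$, while $b_n\leq(8eN/n)^n\leq4^{-n}$ for $n>100N$.
For $n\leq1.1N$ we have
$$0\leq a_n-b_n\leq(8N)^{n-2N}\frac{(2N)!}{n!}\,a_{2N}
\leq4^{n-2N}a_{2N}\leq\frac{e^{-N}}{10n^2}.$$
If $y$ is real and $|\Rea z|\leq1$, then $|\cosh zy|\leq\cosh y$, and two
integrations give $|\cosh zy-1|\leq|z|^2(\cosh y-1)$. Hence
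$|\E\cosh zY-1|\leq4\sum b_n<1/5$ on $D_1$, and
$f(z)=\log\E\cosh zY$ satisfies the assumptions of Lemma~1 with $\delta=1$.
By Lemma~3, $|f_n-k_nr^n|\leq e^{-N}$ for $n\leq1.1N$. In particular,
$$f_N\geq\frac{(r/r_N)^N}{20N^2}-e^{-N}=e^{-o(N)}.$$
Lemma~2 with $H=N/26$ and $B=o(N)$ shows, as before, that $\Lambda$ has
positive upper density. This is a contradiction.

The gaps of $Z_c$ near $N$ are $O(N^{1-1/c})$. Thus Theorems 1a), 1b) and
3a) are now proved when $\rho$ is $0$ or $\infty$, and in these cases
$\Lambda$ fills $2\N$.

\step{The case $0<\rho<\infty$.} Multiplying $X$ by a constant, we make
$\rho=1$. We first prove Theorem 1a) and b). Let $1<c<2$, $\gamma=1/c$, and
suppose that $k_n=0$ for all large $n\in Z_c$. There are three possibilities.

\step{(i) $M(1)<\infty$, and $M$ has no zeros on the unit circle.}
Then $R=1$. If the sequence $p_n$ is bounded, take $S>\max\{1,\sup p_n\}$.
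Then $s_n>1$ and $s_n\to1$, so there are infinitely many records $N$. For
$N\leq n\leq N+\sqrt N$ we put $r=s_n$. If $p_n$ is unbounded, we take
instead those $N$ for which $p_N=\max_{j\leq N}p_j$, and put $r=1$.

Let $n\to\infty$ through the intervals $[N,N+\sqrt N]$. By (\ref{rec}) in
the first situation, and by (\ref{third}) applied to the last such
$N\leq n$ in the second, we have
$$r\to1,\qquad h:=p_nr^n\geq1/3,\qquad p_jr^j\leq3h\quad(j\leq n).$$
The polynomials $Q(z)=1+\sum_{j\leq n}\mu_jr^jz^j$ tend to $M$ in the
algebra $\ell^1$ of absolutely convergent Taylor series. In the first
situation this follows from $\mu_jr^j\leq S/j^2$. By Wiener's theorem,
$1/Q\to1/M$ in $\ell^1$.

We claim that $p_{n-j}/p_n\to1$ for every fixed even $j$. Put
$d=\log(p_n/p_{n-2})$. By (\ref{conv}),
$$\log p_{n+2i}\geq\log p_n+id-Ci^2/n,\qquad|i|\leq n/4.$$
Here $\log p_n=o(n)$, and the left side is at most $o(n)$ because $R=1$.
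Taking $i=\pm[\eps n]$ with small $\eps$, we see that $d\to0$. Then
$\log p_{n-2}=o(n)$, and the argument can be repeated. This proves the claim.

With $\vartheta=z\,d/dz$, the number $n^2k_nr^n$ is the $n$-th coefficient of
$$\vartheta^2\log Q=Q^{-1}\vartheta^2Q-Q^{-2}(\vartheta Q)^2.$$
By the claim and dominated convergence, the first term contributes
$h(1/M(1)+o(1))$. For $m\leq n$, the $m$-th coefficient of
$(\vartheta Q)^2$ is at most $12h\sum_{j\leq m/2}(j/m)\mu_jr^j$. This is
$O(h)$, and it is $o(h)$ as $m\to\infty$. So the second term contributes
$o(h)$. Thus $k_n>0$ throughout $[N,N+\sqrt N]$ for infinitely many $N$.
These intervals meet $Z_c$, a contradiction.

\step{(ii) $M(1)<\infty$, and $M$ has zeros on the unit circle.}
The function $M$ is continuous for $|\Rea z|\leq1$ and $M(\pm1)\neq0$, so
there are finitely many such zeros $\zeta$. We list them with multiplicity.
The even function
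$$f(z)=\log\frac{M(z)}{\prod(1-z/\zeta)},\qquad f(0)=0,$$
is continuous on some $D_\delta$ and analytic in its interior. Near $\pm1$
it differs from $\log M$ by an analytic function, so $\sum|f_n|<\infty$ by
the local form of the Wiener--L\'evy theorem. We have
$nk_n=nf_n-\sum\zeta^{-n}$.

If $\theta$ is not an integer, then $e^{2\pi i\theta[j^c]}$ has mean value
zero. To see this, approximate $e^{-2\pi i\theta(x-[x])}$ by trigonometric
polynomials and use that $\lambda j^c$ is equidistributed modulo $1$ for
every real $\lambda\neq0$. So the bounded sequence $|\sum\zeta^{-n}|^2$ has
a positive mean value along $Z_c$. As $k_n=0$ there, it follows that for
large $N$
\begin{equation}\label{low}
\sum_{n\in Z_c\cap[N,2N]}|f_n|\geq N^{\gamma-1}/C.
\end{equation}

Fix $\beta$ with $1-\gamma<\beta<1/2$, and divide $[N,2N]$ into intervals $I$
of length comparable to $N^\beta$. Apply Lemma~1 to a constant multiple of
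$f$. Cauchy's estimates on circles of radius $\sqrt N$ give
$F^{(m)}=O(N^{-m/2})$ on $[N,2N]$ for each $m$. So on each $I$ the
coefficients $f_n$ agree up to $O(N^{-2})$ with a polynomial in $n$ whose
degree depends only on $\beta$. Consequently
$$\max_I|f_n|\leq CN^{-\beta}\sum_I|f_n|+O(N^{-2}).$$
Each $I$ contains $O(N^{\beta+\gamma-1})$ points of $Z_c$. Hence the sum in
(\ref{low}) is at most
$CN^{\gamma-1}\sum_{n\geq N}|f_n|+O(1/N)=o(N^{\gamma-1})$, a contradiction.

\step{(iii) $M(1)=\infty$.} Now ${\cal E}(X)=[0,1)$ is not closed, so only
Theorem~1a) is in question, and we may assume that $\gamma>2/3$. The zeros
of $M$ can accumulate at $\pm1$, and we control them by an integral estimate.

\head{Lemma 4.} {\em Let $u\geq0$ be superharmonic in the strip
$|\Rea z|<1$ and harmonic in the unit disc, and let $u\leq B$ on $(-1,1)$.
Then for $L\geq2$, with an absolute constant $C$,
$$\int_{|z|=1-1/L}|1-z^2|\,|\nabla u|\,|dz|\leq CB\log^2L.$$}

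{\em Proof.} It suffices to treat the right half of the circle. The function
$w=\tan(\pi(1-z)/4)$ maps the strip onto the right half-plane and $(-1,1)$
onto the positive ray. It is bi-Lipschitz near the right half of the closed
unit disc. In this variable the Riesz representation reads
$$u=\int g(w,\zeta)\,d\sigma(\zeta),\qquad
g(w,\zeta)=\frac1{\Rea\zeta}\log\left|\frac{w+\bar\zeta}{w-\zeta}\right|.$$
Here $\sigma$ is a positive measure on the closed half-plane, and
$g=2\Rea w/|w-\zeta|^2$ when $\Rea\zeta=0$. There is no linear term, because
$u$ is bounded on the positive ray. For $x>0$ we have
$g(x,\zeta)\geq2x/|x+\bar\zeta|^2$, so
\begin{equation}\label{mass}
\int\frac{x\,d\sigma(\zeta)}{x^2+|\zeta|^2}\leq B.
\end{equation}

Divide the half-circle into $O(\log L)$ arcs, on each of which $|1-z|$ is
comparable to a number $x\leq1$. Let $\Gamma$ be the image of such an arc.
On $\Gamma$, $|w|$ is comparable to $x$. Also $\Rea w\geq x^2/C$, since
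$1-\Rea z\geq|1-z|^2/2$ in the unit disc. The distance from $\Gamma$ to the
support of $\sigma$ is at least $1/(CL)$. As
$$|\nabla g|=\frac2{|w-\zeta|\,|w+\bar\zeta|},$$
the integral $\int_\Gamma x|\nabla g|\,|dw|$ is $O(x^2/|\zeta|^2)$ when
$|\zeta|\geq2\max_\Gamma|w|$, and $O(x^{-1}\log L)$ otherwise. In both cases
it is at most $Cx(x^2+|\zeta|^2)^{-1}\log L$. By (\ref{mass}), each arc
contributes at most $CB\log L$.
\done

The set $Z_c$ is handled in the way usual for Piatetski-Shapiro sequences
\cite{GK}. Put $\psi(x)=x-[x]-1/2$ and $\psi_m=\psi(-m^\gamma)$. The
indicator of the condition $2m\in Z_c$ equals
\begin{equation}\label{ind}
(m+1)^\gamma-m^\gamma+\psi_{m+1}-\psi_m.
\end{equation}
Vaaler's theorem \cite[Theorem A.6]{GK} says that for $H\geq1$
$$\Bigl|\psi(x)-\sum_{0<|h|\leq H}a_he^{2\pi ihx}\Bigr|
\leq\sum_{|h|\leq H}b_he^{2\pi ihx},$$
with $a_h=O(1/|h|)$ and $b_h=O(1/H)$. Van der Corput's second derivative
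test \cite[Theorem 2.2]{GK} gives, for $h\neq0$, real $\theta$ and any
interval $I\subset[L/2,3L]$,
$$\Bigl|\sum_{m\in I}e^{2\pi ihm^\gamma+im\theta}\Bigr|
\leq C\bigl(|h|^{1/2}L^{\gamma/2}+|h|^{-1/2}L^{1-\gamma/2}\bigr).$$
Taking $H=L^{(2-\gamma)/3}$ and using $\gamma>2/3$, we obtain for some
$\eps>0$
\begin{equation}\label{exp}
\Bigl|\sum_{m\in I}\psi_me^{im\theta}\Bigr|
\leq C\bigl(L^{(1+\gamma)/3}+L^{1-\gamma/2}\bigr)\leq CL^{\gamma-\eps}.
\end{equation}

Let $\chi\geq0$ be a smooth function supported in $[1/2,2]$, such that the
sum of $\chi(m/L)$ over $L=1,2,4,\ldots$ is $1$ for $m\geq1$. For $0<r<1$,
$$K(r)=\sum_LS_L,\qquad S_L=\sum_m\chi(m/L)k_{2m}r^{2m}.$$
Let $L$ be large, $t=1-1/L$, $z=te^{i\theta}$, and
$$\lambda(x)=\frac{\chi(x/L)\,t^{-2x}}{2x((x+1)^\gamma-x^\gamma)}.$$
Then $\lambda^{(j)}=O(L^{-\gamma-j})$ for $j=0,1,2$. The product of $k_{2m}$
and (\ref{ind}) is zero for large $m$, so
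$$S_L=-\frac1{2\pi}\int_0^{2\pi}rzK'(rz)\,W(\theta)\,d\theta,$$
where
\begin{align*}
W(\theta)&=\sum_m(\psi_{m+1}-\psi_m)\lambda(m)e^{-2im\theta}\\
&=\sum_m\psi_me^{-2im\theta}\bigl(\lambda(m-1)e^{2i\theta}-\lambda(m)\bigr).
\end{align*}
The total variation in $m$ of the last bracket is at most
$$CL^{-\gamma}(|1-e^{2i\theta}|+1/L)\leq CL^{-\gamma}|1-z^2|.$$
Partial summation and (\ref{exp}) give $|W(\theta)|\leq CL^{-\eps}|1-z^2|$.
By (\ref{ridge}), Lemma~4 applies to $u(z)=K(r)-\log|M(rz)|$ with $B=K(r)$.
Therefore
$$|S_L|\leq CK(r)L^{-\eps}\log^2L,$$
where $C$ does not depend on $r$ or $L$. So there is an $L_0$, independent
of $r$, such that $\sum_{L>L_0}|S_L|\leq K(r)/2$. Hence
$K(r)\leq2\sum_{n\leq4L_0}|k_n|$ for all $r<1$. This contradicts
$M(1)=\infty$ and completes the proof of Theorem 1a) and b).
\vspace{.1in}

It remains to prove Theorem 3a) for $\rho=1$. The function $K$ continues
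analytically through each point of the unit circle other than $\pm1$ and the
zeros of $M$. By Fabry's gap theorem \cite{Bi}, a power series whose non-zero
coefficients have density zero cannot be continued beyond its circle of
convergence. So $\Lambda$ has positive upper density.

Put $\beta_m=mk_{2m}$ and $G(w)=\sum\beta_mw^m$, so that
$G(z^2)=zM'(z)/(2M(z))$. At every point of the unit circle except $1$, the
function $G$ is either analytic or has a simple pole. The principal part at
a pole $\omega$ is $-d_\omega/(1-w/\omega)$, where $d_\omega$ is a positive
integer. The next lemma belongs to a classical circle of ideas \cite{Ag,Bi}.

\head{Lemma 5.} {\em Let $G(w)=\sum\beta_mw^m$ have radius of convergence
$1$ and at worst a simple pole at each point of the unit circle other than
$1$. Suppose either that there are no such poles, or that $\beta_m$ is
unbounded. Then there are $m_i\to\infty$ such that $\beta_{m_i}\neq0$ and
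$\beta_{m_i+j}/\beta_{m_i}\to1$ for every integer $j$.}
\vspace{.1in}

{\em Proof.} Take a small $\delta>0$ such that $e^{\pm i\delta}$ are not
poles. Choose $\eps\in(0,\delta/2)$ so that the only singularities of $G$ in
$\{|w|\leq e^{2\eps},\ |\arg w|\geq\delta\}$ are finitely many poles on the
unit circle. Let $\Gamma$ go radially from $e^{2\eps-i\delta}$ to
$e^{-\eta-i\delta}$, then along the short circular arc to
$e^{-\eta+i\delta}$, and radially to $e^{2\eps+i\delta}$. The entire function
$$F(s)=\frac1{2\pi i}\int_\Gamma G(w)w^{-s-1}dw$$
does not depend on $\eta\in(0,\delta]$. So $|F(s)|\leq Ce^{2\delta|s|}$, and
$|F(x)|\leq e^{o(x)}$ as $x\to+\infty$. By the residue theorem,
$\beta_m-F(m)$ is $O(e^{-2\eps m})$ under the first hypothesis and $O(1)$
under the second. For large $L$ put, respectively,
$$\Psi(s)=\exp\Bigl(\eps s\,\frac{L-s}{L+s}\Bigr)\qquad\mbox{or}\qquad
\Psi(s)=e^{-s/L},$$
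and let $h=F\Psi$. Uniformly in $L$, we have $\beta_m\Psi(m)=h(m)+O(1)$ and
$|h(s)|\leq Ce^{3\delta|s|}$ for $\Rea s\geq0$. On the positive ray
$|\Psi'/\Psi|\leq\eps$.

As $h(x)\to0$ for $x\to+\infty$, the maximum $B$ of $|h|$ on $[0,\infty)$ is
attained at a point $x_L$. When $L\to\infty$, the sequence $\beta_m\Psi(m)$
converges termwise to an unbounded sequence. Hence $B\to\infty$ and
$x_L\to\infty$. For large $L$, the Phragm\'en--Lindel\"of theorem in the two
quadrants gives $|h(s)|\leq Be^{3\delta|\Ima s|}$ for $\Rea s\geq0$.
By Cauchy's estimate, $|h'(x)|\leq9\delta B$ for $x\geq1/\delta$. So for
$m=[x_L]$ and $|j|\leq\delta^{-1/2}$ we get
$\beta_{m+j}/\beta_m=1+O(\sqrt\delta)$ with an absolute implied constant,
once $L$ is large enough. Now let $\delta\to0$.
\done

If Lemma~5 applies to our $G$, then $\Lambda$ fills $2\N$. Otherwise
$\beta_m$ is bounded and $G$ has poles $\omega\neq1$ on the unit circle.
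By Parseval's identity,
$$\frac{1-t^2}{2\pi}\int_0^{2\pi}|G(te^{i\theta})|^2d\theta
\leq\sup\beta_m^2,\qquad0<t<1.$$
As $t\to1$, a neighborhood of each pole contributes at least $1+o(1)$ to the
left side. So there are finitely many poles. Write
$\beta_m=\alpha_m-\sum d_\omega\omega^{-m}$. The sequence $\alpha_m$ is real
and bounded, and $\sum\alpha_mw^m$ is analytic at all points of the circle
except possibly $1$. Either $\alpha_m\to0$, or Lemma~5 applies to this
series. In both cases there are a real $\alpha$ and a sequence of intervals,
with lengths tending to infinity, on which uniformly
$$\beta_m=U(m)+o(1),\qquad U(m)=\alpha-\sum d_\omega\omega^{-m}.$$

Suppose that $U(0)\neq0$. Choose $l\in\N$ such that the closed group
generated by the point $(\omega^{-l})_\omega$ is connected. This group is a
torus, possibly trivial. The numbers $U(lm)$ are the values along an orbit
of a trigonometric polynomial on this torus. The polynomial is not
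identically zero, so its zero set has Haar measure zero. The orbit is
equidistributed, uniformly over long intervals of $m$. Hence the proportion
of those $m$ in a long interval for which $|U(lm)|\leq\eps$ is small with
$\eps$, and $\Lambda$ fills $2l\N$.

If $U(0)=0$, then $U(m)=\sum d_\omega(1-\Rea\omega^m)$. If some $\omega$ is
not a root of unity, equidistribution of its powers shows that $\Lambda$
fills $2\N$. Otherwise let $l\geq2$ be the least common multiple of the
orders of the $\omega$. Then $U$ is periodic and vanishes only at the
multiples of $l$, so $\Lambda$ fills $2\N\setminus2l\N$. This proves
Theorem 3a).

\step{Examples for Theorem 3b).} Let $\varphi_\sigma$ be the centered normal
density with variance $\sigma^2$, and let $q=2l$. A Hermite polynomial of
even degree is bounded below, so $\varphi_\sigma+\varphi_\sigma^{(q)}$ is a
probability density for large $\sigma$. For this density
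$M(z)=e^{\sigma^2z^2/2}(1+z^q)$, and $\Lambda=q\N\cup\{2\}$.

For $l\geq2$ consider
$$M(z)=e^{\sigma^2z^2/2}\,T(z),\qquad T(z)=\frac{1-z^{2l}}{(1-z^2)^l}.$$
For $n>2$ we have $k_n=0$ if $q$ divides $n$, and $k_n=q/n$ otherwise. We
must check that $M$ comes from a positive measure. The function $T$ is a
polynomial of degree $l-1$ in $(1-z^2)^{-1}$ with leading coefficient $l$,
and $(1-z^2)^{-1}$ is the Laplace transform of $e^{-|y|}/2$. So $T$ is the
transform of a symmetric signed measure $\tau=\tau^+-\tau^-$, where $\tau^-$
has compact support and $\tau^+$ does not. We have
$(\tau*\varphi_\sigma)(x)\geq\varphi_\sigma(x)\Phi_\sigma(x/\sigma^2)$, where
$$\Phi_\sigma(s)=\int e^{sy-y^2/(2\sigma^2)}d\tau^+(y)
-\int e^{sy}d\tau^-(y).$$
The continuous functions $\Phi_\sigma$ increase with $\sigma$. Their limit
is $T(s)>0$ for $|s|<1$ and $+\infty$ for $|s|\geq1$. Also $\Phi_1(s)>0$ for
large $|s|$. By compactness, $\Phi_\sigma>0$ everywhere when $\sigma$ is
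large, as required.

\step{Examples for Theorems 2b) and 1c).} For $c>2$ the set $Z_c$ satisfies
the condition of Theorem~2b), so it is enough to prove the latter. We
construct a compound Poisson law with a signed L\'evy measure. The
observation that such a law can be positive goes back to L\'evy, see
\cite{LO,LPS}. Let $Z=\{n_i\}$. Deleting finitely many terms, we assume that
the separation condition holds for all $i$ and that $n_1$ is as large as we
wish. Put
$$w(x)=\exp\Bigl(-\int_0^{|x|}\log(1+y)\,dy\Bigr).$$

For $x>0$ we use the coordinate $u=\sqrt{x\log(1+x)}$. The quantity
$\theta=u\,d(\log x)/du$ lies in $[1,2]$. Let $\pi_n$ be the probability
measure on $(0,\infty)$ proportional to $x^nw(x)\,dx=\theta e^{V}du$, where
$V=\log(x^{n+1}w/u)$. We have
$$dV/du=(\theta(n+1-u^2)-1)/u.$$
This is at least $\sqrt n-u$ for $u\leq\sqrt n$, at most $\sqrt{n+1}-u$ for
$u\geq\sqrt{n+1}$, and bounded for $|u-\sqrt n|\leq1$. So the density of
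$\pi_n$ with respect to $u$ is at most $C\exp(-(u-\sqrt n)^2/4)$, and the
interval $I_n=\{x>0:|u-\sqrt n|\leq1\}$ satisfies $\pi_n(I_n)\geq c_0$.
Here $C$ and $c_0$ are positive absolute constants.

If $A$ is large, the off-diagonal row sums of the matrix
$(\pi_n(I_m))_{n,m\in Z}$ are at most $c_0/2$. So the system
$\sum_mb_m\pi_n(I_m)=1$, $n\in Z$, has a real solution with
$|b_m|\leq B:=2/c_0$. Put $v(x)=b_mw(x)$ for $|x|\in I_m$, $m\in Z$, and
$v(x)=0$ elsewhere. Then $\nu=w-v$ satisfies
\begin{equation}\label{mom}
\int x^n\nu(x)\,dx=0,\qquad n\in Z.
\end{equation}

We claim that, given $\eps>0$, for large $A$ and $n_1$ we have
\begin{equation}\label{small}
|v|*w\leq\eps\,w*w.
\end{equation}
Fix $y\geq0$ and put $\ell=\sqrt{1+y}$. The function $g(x)=w(x)w(y-x)$ is
log-concave and symmetric about $y/2$. For $|x-y/2|\leq\ell/2$ we have
$|(\log g)''|\leq8/\ell^2$. Therefore $\ell\max g\leq C\int g$.

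Let $\Omega$ be the union of the intervals $\pm I_m$, $m\in Z$. Let $J$ be
an interval centered at $y/2$ with $|J|\geq\ell$, and let $x_*$ be its right
end. Then $x_*\leq|J|^2$. Up to the factor $\theta$, the derivative $dx/du$
equals the increasing function $\sqrt{x/\log(1+x)}$. So each $I_m$ is
followed by a gap of length at least $(A-2)|I_m|/4$, and the components of
$\Omega$ which meet $J$ have length at most $C\sqrt{x_*/\log(1+x_*)}$.
Consequently
$$|\Omega\cap J|\leq\Bigl(\frac4{A-2}+\frac C{\sqrt{\log(1+x_*)}}\Bigr)|J|.$$
If $\Omega$ meets $J$, then $x_*$ is large together with $n_1$. So
$|\Omega\cap J|\leq\eps'|J|$, where $\eps'$ is as small as we please. The
sets $\{g>t\}$ are intervals centered at $y/2$. We enlarge those shorter
than $\ell$ to length $\ell$ and integrate in $t$. This gives
$$\int_\Omega g\leq\eps'\Bigl(\int g+\ell\max g\Bigr)\leq C\eps'\int g,$$
and (\ref{small}) follows.

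From (\ref{small}) and $|v|\leq Bw$ we get
$$\nu^{*2}\geq(1-(2+B)\eps)\,w^{*2},\qquad
\nu^{*3}\geq(1-(3+3B+B^2)\eps)\,w^{*3}.$$
Fix $\eps$ so that both factors are at least $1/2$. This determines $A$, and
now $\nu^{*j}\geq0$ for all $j\geq2$. Since $w*w\geq w(1)^2w$ and
$|\nu|\leq(1+B)w$, we also have $\lambda\nu+\lambda^2\nu^{*2}/2\geq0$ for a
large constant $\lambda$. Thus
$$e^{-\lambda\int\nu}\Bigl(\delta_0+\sum_{j=1}^\infty
\frac{\lambda^j}{j!}\,\nu^{*j}(x)\,dx\Bigr)$$
is a symmetric probability measure. It has an atom and a non-zero absolutely
continuous part, so it is not normal. Its function
$K(z)=\lambda\int(\cosh zx-1)\nu(x)\,dx$ is entire, and
$\kappa_n=\lambda\int x^n\nu(x)\,dx=0$ for $n\in Z$ by (\ref{mom}).
\done

\end{document}
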